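\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Per}{\mathrm{Per}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of uniqueness of equilibrium states]
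{A Short Proof of Uniqueness of Equilibrium States for Geodesic Flows
over Surfaces without Focal Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Kao, and Park proved that, for the geodesic flow over a closed
surface of genus at least $2$ without focal points, a H\"older potential
or a multiple of the geometric potential has a unique equilibrium state
if the singular set does not carry full pressure. We give a short direct
proof by counting in the fundamental group. It needs no orbit
decomposition, Gibbs measure, symbolic coding, or general uniqueness
criterion. The same estimates give full support, positive entropy, and
equidistribution of weighted regular closed geodesics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the uniqueness of equilibrium states for geodesic
flows over surfaces without focal points. In negative curvature the flow
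is Anosov, and uniqueness for H\"older potentials is classical \cite{BR}.
For rank~1 manifolds of nonpositive curvature, Knieper \cite{Kn} treated
the measure of maximal entropy, and Burns, Climenhaga, Fisher, and
Thompson \cite{BCFT} treated potentials with a pressure gap. For surfaces
without focal points the corresponding results are due to Gelfert and
Ruggiero \cite{GR} and to Chen, Kao, and Park \cite{CKP}. Our purpose is
to give an elementary proof of the main theorem of \cite{CKP}.

We first fix terminology. Let $S$ be a closed connected $C^\infty$
Riemannian surface of genus at least $2$ without focal points, and let
$(f_t)_{t\in\R}$ be its geodesic flow on $T^1S$. By a measure we mean a
flow-invariant Borel probability measure. The \emph{pressure} of a
continuous potential $\vp:T^1S\to\R$ is
\[
P(\vp)=\sup_\mu\Big(h_\mu+\int\vp\,d\mu\Big),\qquad h_\mu:=h_\mu(f_1),
\]
and the maximizers are its \emph{equilibrium states}. We regard the
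Gaussian curvature $K$ as a function on $T^1S$ and put
\[
\Sing=\{v: K(f_tv)=0\text{ for all }t\in\R\},\qquad
\Reg=T^1S\setminus\Sing .
\]
Restricting the supremum to measures on $\Sing$ defines $P(\Sing,\vp)$.
The \emph{geometric potential} is
$\vp^u(v)=-\frac{d}{dt}\big|_{t=0}\log\|df_t|_{E^u(v)}\|$, where $E^u$ is
the unstable Green bundle.

\begin{thmx}[{\cite[Theorem A]{CKP}}]\label{thm:A}
Let $\vp$ be H\"older continuous, or let $\vp=q\vp^u$ with $q\in\R$. If
$P(\Sing,\vp)<P(\vp)$, then $\vp$ has a unique equilibrium state
$\mu_\vp$, and $\mu_\vp(\Reg)=1$.
\end{thmx}

Two methods are available for results of this generality. The proof in
\cite{CKP}, like that in \cite{BCFT}, verifies the criterion of
Climenhaga and Thompson \cite{CT}. One decomposes every orbit segment,
proves specification at small scales, and bounds the pressure of the bad
pieces and of the non-expansive orbits. The proof of the criterion then
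constructs a Gibbs measure, shows that it is ergodic, and excludes
equilibrium states singular to it. The second method, due to Lima and
Poletti \cite{LP} and extended beyond nonpositive curvature by Wu
\cite{Wu}, shows that regular ergodic measures are homoclinically
related. That step is short, but it rests on the coding of non-uniformly
hyperbolic flows by irreducible countable Markov shifts \cite{BCL,LP} and
on the uniqueness theorem for such shifts \cite{BS}.

The present proof uses neither body of theory. Uniqueness is derived from
the ergodic theorem, the variational principle, Katok's entropy formula,
the Riccati equation, and the Gromov hyperbolicity of the universal
cover. Normalize $P(\vp)=0$, and weight each element of $\pi_1(S)$ by the
exponential of the integral of $\vp$ along its geodesic loop. Call a
segment \emph{good} if $K$ is negative on average when read from either
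end. There are three steps.
\begin{enumerate}
\item Good elements can be concatenated at bounded cost. Hence those of
length about $t$ have total weight at most a constant.
\item For a regular ergodic equilibrium state, the good elements of
length about $t$ that are typical for it have total weight at least a
positive constant.
\item Given two such states, follow the first for time $it$ and the
second for time $(M-i)t$. For $0<i<M$ this gives $M-1$ disjoint families
of good elements of length about $Mt$, each of definite weight. For large
$M$ this contradicts (1).
\end{enumerate}

Step (1) is Bowen's argument \cite{Bo74}. Step (3) is the idea used by
Pavlov \cite{Pa} for expansive systems with non-uniform specification. We
concatenate by the hyperbolic case of Yang's extension lemma \cite{Ya};
specification at a large scale was used for geodesic flows by Climenhaga,
Knieper, and War \cite{CKW}. Defining good segments by averages from both
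ends, and treating $\vp^u$ by the Riccati equation, are ideas from
\cite{BCFT,CKP}. We prove every version that we need.

Two further observations make these ideas sufficient. The first is that
good segments have the Bowen property at \emph{every} scale in the
universal cover (Proposition~\ref{prop:bowen}). This removes the need for
local product structure, transitivity, and the flat strip theorem. The
second is that step (2) requires an upper bound only for good segments
(Lemma~\ref{lem:lower}), whereas the usual argument uses one for all
segments. Thus bad segments are never estimated. The pressure gap is used
once, to see that ergodic equilibrium states are regular.

The remaining two theorems of \cite{CKP} can be recovered from the same
estimates.

\begin{thmx}[{\cite[Theorem B]{CKP}}]\label{thm:B}
The measure $\mu_\vp$ of Theorem~\ref{thm:A} has full support, is
Bernoulli, and is the weak$^*$ limit of weighted regular closed
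geodesics.
\end{thmx}

For the Bernoulli property we prove that the entropy is positive and
then, as in \cite{CKP}, quote \cite{LLS}. We claim no simplification of
that result.

\begin{thmx}[{\cite[Theorem C]{CKP}}]\label{thm:C}
Theorems~\ref{thm:A} and~\ref{thm:B} apply to $q\vp^u$ for every $q<1$,
and $q\mapsto P(q\vp^u)$ is $C^1$ on $(-\infty,1)$. If
$\Sing\neq\emptyset$, then $P(q\vp^u)=0$ for $q\ge1$.
\end{thmx}

Sections~\ref{sec:dyn} and~\ref{sec:geo} contain the dynamical and
geometric background. Sections~\ref{sec:good}, \ref{sec:spec},
and~\ref{sec:bowen} treat good segments, specification, and the Bowen
property. The proof of Theorem~\ref{thm:A} is completed in
Section~\ref{sec:A}. Sections~\ref{sec:B} and~\ref{sec:C}, which are not
needed for it, prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Preliminaries on dynamics}\label{sec:dyn}

Unit tangent bundles carry the Sasaki metric. Put
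\[
d_t(v,w)=\max_{0\le s\le t}d(f_sv,f_sw),\qquad
\Phi(v,t)=\int_0^t\vp(f_sv)\,ds .
\]
For a potential called $\psi$ we write $\Psi$ instead of $\Phi$. A set is
\emph{$(t,\ep)$-separated} if its distinct points satisfy $d_t>\ep$. We
use three classical facts.

\begin{prop}[Variational principle {\cite{BR}, \cite[Theorem 9.10]{Wa82}}]
\label{prop:vp}
If $\ep>0$ and the sets $E_t$ are $(t,\ep)$-separated, then
$\limsup_{t\to\infty}\frac1t\log\sum_{v\in E_t}e^{\Phi(v,t)}\le P(\vp)$.
\end{prop}

\begin{prop}[Katok {\cite[Theorem 1.1]{Ka}}]\label{prop:katok}
Let $\mu$ be ergodic, and let $n(t,\ep)$ be the least number of
$d_t$-balls of radius $\ep$ whose union has measure at least $1/3$. Then
$h_\mu\le\lim_{\ep\to0}\liminf_{t\to\infty}\frac1t\log n(t,\ep)$.
\end{prop}

Katok's formula is stated for maps. To obtain this version, apply it to
$f_\tau$ with $\tau>0$ chosen so that $f_\tau$ is ergodic for $\mu$
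\cite{PS}, and use $h_\mu(f_\tau)=\tau h_\mu$.

\begin{prop}[\cite{Bo72,Mi}]\label{prop:usc}
Suppose that, for some $\ep>0$, each of the sets
$\{w:d(f_nv,f_nw)\le\ep\text{ for all }n\in\Z\}$ has zero topological
entropy. Then $\mu\mapsto h_\mu$ is upper semi-continuous, so every
continuous potential has an equilibrium state.
\end{prop}

Recall also that almost every ergodic component of an equilibrium state
is an equilibrium state, because entropy respects the ergodic
decomposition.

\section{Preliminaries on surfaces without focal points}\label{sec:geo}

Let $X$ be the universal cover of $S$ and $\G$ its deck group. Geodesics
have unit speed. Points $x,y\in X$ are joined by a unique oriented
geodesic segment $[x,y]$, and $\Phi(x,y)$ denotes the integral of $\vp$
along its tangent vectors. In polar coordinates about any point the
metric is $dr^2+J(r,\theta)^2d\theta^2$. The absence of focal points
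means that $J$ is increasing in $r$.

\subsection{The Riccati equation}

The following facts are classical \cite{Ho,Eb,Es}. As $r\to\infty$, the
geodesic curvature of the circle of radius $r$ with outer normal $v$,
taken at the footpoint of $v$, decreases to a limit $k(v)\ge0$. The
function $k$ is continuous on $T^1S$, and along orbits it satisfies
\begin{equation}\label{eq:riccati}
k'+k^2+K=0 .
\end{equation}
The bundle $E^u$ corresponds to the orthogonal Jacobi fields $j$ with
$j'=kj$. Let $\Lambda\ge1$ bound the curvature of all circles of radius
$1$. Then $k\le\Lambda$, and in polar coordinates
\begin{equation}\label{eq:circle}
0\le k(\partial_r)\le \partial_rJ/J\le\Lambda\qquad(r\ge1).
\end{equation}

Since $j^2+(j')^2=j^2(1+k^2)$, we have
$\vp^u=-k-\frac12\big(\log(1+k^2)\big)'$. Thus $q\vp^u$ and $-qk$ have
the same integral for every measure, and we may replace the first by the
second. Call a potential \emph{admissible} if it is the sum of a H\"older
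function and a multiple of $k$.

\begin{lem}\label{lem:hopf}
If $\mu(\Reg)>0$, then $\int K\,d\mu<0$.
\end{lem}

\begin{proof}
This is Hopf's argument. By \eqref{eq:riccati},
$\int K\,d\mu=-\int k^2\,d\mu$. If this vanishes, then $k=0$ on the
invariant set $\supp\mu$. By \eqref{eq:riccati} again, $K=0$ there, so
$\supp\mu\subset\Sing$.
\end{proof}

\subsection{Segments with nearby endpoints}

\begin{lem}\label{lem:sector}
Let $t,R>0$, and let $\alpha,\beta$ be geodesics in $X$ with
$d(\alpha(t),\beta(t))\le R$.
\begin{enumerate}
\item If $\alpha(0)=\beta(0)$, then in one of the two sectors between the
rays $\alpha$ and $\beta$, the circular arc of radius $r$ has length
$\ell(r)\le R$ for $0<r\le t-R$. Moreover, $d(\alpha(s),\beta(s))\le3R$
on $[0,t]$.
\item If $d(\alpha(0),\beta(0))\le R$, then
$d(\alpha(s),\beta(s))\le13R$ on $[0,t]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $t>R$, the segment $[\alpha(t),\beta(t)]$ lies in $\{r\ge t-R\}$,
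and its angular coordinate covers one of the two intervals $I$ between
the rays. As $J$ increases in $r$, the length of this segment is at least
$\ell(r)=\int_IJ(r,\theta)\,d\theta$ for each $r\le t-R$. For $s\ge t-R$
the bound $3R$ is the triangle inequality.

(2) Let $\sigma$ be the geodesic with $\sigma(0)=\alpha(0)$ and
$\sigma(t')=\beta(t)$, where $t'\ge0$, so $|t'-t|\le R$. Apply (1) with
$2R$ at each end of $\sigma$. This gives $d(\alpha(s),\sigma(s))\le6R$
and $d(\sigma(s+t'-t),\beta(s))\le6R$.
\end{proof}

\begin{cor}\label{cor:cover}
For $R,\ep>0$ there is $C$ such that, for all $x,y\in X$ and $t\ge1$, the
initial vectors of the segments of length $t$ from $B(x,R)$ to $B(y,R)$
project into a union of $C$ balls of $d_t$-radius $\ep$. Consequently,
the hypothesis of Proposition~\ref{prop:usc} holds.
\end{cor}

\begin{proof}
Cover both balls by a bounded number of sets of diameter $\eta$. Two
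segments joining the same pair of sets stay $13\eta$-close. Since
$t\ge1$, their tangent vectors stay $\ep$-close if $\eta$ is small in
terms of $\ep$. For the last assertion, the orbits that stay sufficiently
near a given orbit have lifts that stay near a given lift. At every scale
they are therefore covered by a number of $d_t$-balls that is independent
of $t$.
\end{proof}

\section{Good orbit segments}\label{sec:good}

\begin{defn}[Good segments]
For $N\ge1$, let $\cG_N$ be the set of geodesic segments in $X$ all of
whose initial and final subsegments $\tau$ satisfy
\[
\int_\tau K\le N-\frac{|\tau|}{N},
\]
where $|\tau|$ is the length of $\tau$.
\end{defn}

The sets $\cG_N$ increase with $N$ and are invariant under $\G$ and under
reversal. Segments of bounded length all lie in one $\cG_N$. A segment
that can be cut into $m$ members of $\cG_N$ lies in $\cG_{mN}$.

By \eqref{eq:riccati},
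$\Lambda\int_\tau k\ge\int_\tau k^2\ge-\int_\tau K-\Lambda$. So the
initial and final subsegments of a member of $\cG_N$ satisfy
\begin{equation}\label{eq:expansion}
\int_\tau k\ge2\chi|\tau|-N-1,\qquad\chi:=\frac1{2N\Lambda}.
\end{equation}

\begin{lem}\label{lem:contract}
For all $N,R$ there are $C,c>0$ with the following property. If
$\alpha,\beta$ are geodesics with $\alpha|_{[0,t]}\in\cG_N$,
$\alpha(0)=\beta(0)$, and $d(\alpha(t),\beta(t))\le R$, then
\[
d(\dot\alpha(s),\dot\beta(s))\le Ce^{-c(t-s)}\qquad(0\le s\le t).
\]
\end{lem}

\begin{proof}
The left side is at most $3R+\pi$, and the maps $f_s$ with $|s|\le1$ are
uniformly Lipschitz. It therefore suffices to treat $1\le s\le t-R$.

Take the sector of Lemma~\ref{lem:sector}(1), and let $1\le r\le t-R$.
By \eqref{eq:circle}, along a circular arc of radius $r$ and length $l$,
the field $\partial_r$ traces a curve of length at most $2\Lambda l$ in
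$T^1X$. In particular $d(\dot\alpha(r),\dot\beta(r))\le2\Lambda\ell(r)$.
By uniform continuity of $k$, there is $\eta\in(0,R]$, depending only on
$N$ and $R$, such that $k(\partial_r)\ge k(\dot\alpha(r))-\chi$ on the
subarc of length $\min\{\eta,\ell(r)\}$ starting at $\alpha(r)$. This
length is at least $\eta\ell(r)/R$, and $k\ge0$ on the whole arc. Hence
\[
\ell'(r)=\int_I\partial_rJ\,d\theta\ge\int_Ik(\partial_r)J\,d\theta
\ge\frac\eta R\big(k(\dot\alpha(r))-\chi\big)\ell(r).
\]
Integrating from $s$ to $t-R$ and using \eqref{eq:expansion}, we get
\[
R\ge\ell(t-R)\ge
\ell(s)\exp\Big(\frac\eta R\big(\chi(t-s)-N-1-\Lambda R\big)\Big).
\qedhere
\]
\end{proof}

\section{The specification property}\label{sec:spec}

We need specification only at one large scale, where it is a property of
the group. Fix $o\in X$, and write $|g|=d(o,go)$ for $g\in\G$. Let
$(x|y)_w=\frac12\big(d(w,x)+d(w,y)-d(x,y)\big)$. Since $X$ is
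bi-Lipschitz equivalent to the hyperbolic plane, it is Gromov hyperbolic
\cite{GH}: there is $\delta>0$ such that, for all $x,y,z,w\in X$,
\begin{equation}\label{eq:hyp}
(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-\delta,\qquad
d(w,[x,y])\le(x|y)_w+\delta .
\end{equation}
The next lemma is standard; compare \cite[Chapter 5]{GH} and \cite{Ya}.

\begin{lem}\label{lem:glue}
There are $R_0>0$ and a map $u:\G\times\G\to\G$, taking at most three
values, with the following property. Given $a_1,\dots,a_m\in\G$ with
$|a_i|\ge4R_0$, put $u_i=u(a_i,a_{i+1})$ and
\[
g=a_1*\dots*a_m:=a_1u_1a_2u_2\cdots u_{m-1}a_m .
\]
Then $[o,go]$ passes within $R_0$ of the points
$o,\ a_1o,\ a_1u_1o,\ a_1u_1a_2o,\dots,\ go$, in this order.
\end{lem}

\begin{proof}
Choose $h_1,h_2,h_3\in\G$ with six distinct fixed points on the circle at
infinity. There is $B\ge\delta$ such that
$(h_i^no|h_j^no)_o\le B-\delta$ for all $i\ne j$ and $n\in\Z$. Put
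$R_0=B+3\delta$, and fix $n$ with all $|h_i^n|\ge4R_0$. Given $a,b\in\G$,
by \eqref{eq:hyp} at most one $i$ has $(a^{-1}o|h_i^no)_o>B$, and at most
one has $(h_i^{-n}o|bo)_o>B$. Let $u(a,b)=h_i^n$ for a remaining index
$i$.

The listed points $x_0,\dots,x_p$ now satisfy $d(x_j,x_{j+1})\ge4R_0$ and
$(x_{j-1}|x_{j+1})_{x_j}\le B$. We claim that
\begin{equation}\label{eq:chain}
(x_0|x_{j+1})_{x_j}\le B+\delta\qquad(0\le j<p).
\end{equation}
This is trivial for $j=0$. If it holds for $j-1$, then
\[
(x_0|x_{j-1})_{x_j}=d(x_{j-1},x_j)-(x_0|x_j)_{x_{j-1}}>B+2\delta ,
\]
and \eqref{eq:hyp} together with $(x_{j-1}|x_{j+1})_{x_j}\le B$ gives it
for $j$.

The same argument from the other end gives
$(x_p|x_{j+1})_{x_j}>B+2\delta$. With \eqref{eq:chain} and
\eqref{eq:hyp}, this yields $(x_0|x_p)_{x_j}\le B+2\delta$, so $x_j$ is
within $R_0$ of $[x_0,x_p]$. The order is correct because
\eqref{eq:chain} implies
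$d(x_0,x_{j+1})-d(x_0,x_j)\ge4R_0-2(B+\delta)>2R_0$.
\end{proof}

\section{The Bowen property}\label{sec:bowen}

\begin{prop}[Bowen property at every scale]\label{prop:bowen}
Let $\vp$ be admissible. For all $N,R$ there are $N',L$ such that, if
$[x,y]\in\cG_N$ and $d(x,x'),d(y,y')\le R$, then
\[
[x',y']\in\cG_{N'}\qquad\text{and}\qquad|\Phi(x,y)-\Phi(x',y')|\le L .
\]
\end{prop}

\begin{proof}
Since goodness is part of the conclusion, we may move one endpoint at a
time. Lengthening or shortening a segment by at most $R$ affects only the
constants in both conclusions. So it suffices to compare
$\alpha|_{[0,t]}\in\cG_N$ with a segment $\beta|_{[0,t]}$ of the same
length that agrees with it at one end and is within $2R$ of it at the
other. Lemma~\ref{lem:contract}, applied to these segments or to their
reversals, gives
\begin{equation}\label{eq:close}
d(\dot\alpha(s),\dot\beta(s))\le C\big(e^{-cs}+e^{-c(t-s)}\big).
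\end{equation}
For H\"older $\psi$ it follows that
$\int_0^t|\psi(\dot\alpha)-\psi(\dot\beta)|\,ds$ is bounded in terms of
$\psi,N,R$. Taking $\psi=K$ shows that $\beta|_{[0,t]}\in\cG_{N'}$.

It remains to treat $k$. By \eqref{eq:riccati}, the difference
$D=k(\dot\alpha)-k(\dot\beta)$ satisfies
\[
D'=-\big(k(\dot\alpha)+k(\dot\beta)\big)D
-\big(K(\dot\alpha)-K(\dot\beta)\big).
\]
Put $\ep=\chi/\Lambda<1$ and solve this linear equation on $[\ep s,s]$.
Using $0\le k\le\Lambda$, and then \eqref{eq:expansion} and
\eqref{eq:close}, we find
\begin{align*}
|D(s)|&\le\Lambda\exp\Big(-\int_{\ep s}^sk(\dot\alpha)\Big)
+\int_{\ep s}^s|K(\dot\alpha)-K(\dot\beta)|\\
&\le C'\big(e^{-\chi s}+e^{-c\ep s}+e^{-c(t-s)}\big).
\end{align*}
Hence $\int_0^t|D|$ is bounded in terms of $N$ and $R$.
\end{proof}

For $g\in\G$ and $A\subset\G$, write
\[
\Phi(g)=\Phi(o,go),\qquad W(A)=\sum_{a\in A}e^{\Phi(a)},
\]
and let
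\[
\G_N(t)=\big\{g\in\G:\ [o,go]\in\cG_N,\ \big||g|-t\big|\le N\big\}.
\]

\begin{cor}\label{cor:product}
Let $\vp$ be admissible. For every $N$ there is $L$ with the following
property. If the sets $A_i\subset\G_N(t_i)$, $1\le i\le m$, consist of
elements with $|a|\ge4R_0$, then
\begin{enumerate}
\item $A_1*\dots*A_m\subset\G_{mL}(t_1+\dots+t_m)$;
\item $|\Phi(a_1*\dots*a_m)-\sum_i\Phi(a_i)|\le mL$ for $a_i\in A_i$;
\item $W(A_1*\dots*A_m)\ge e^{-mL}\prod_iW(A_i)$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $g=a_1*\dots*a_m$. Lemma~\ref{lem:glue} cuts $[o,go]$ into $m-1$
pieces of bounded length and $m$ pieces whose endpoints are within $R_0$
of those of translates of the segments $[o,a_io]$. Applying
Proposition~\ref{prop:bowen} to the latter gives (1) and (2).

Given $g$, the point $a_1o$ is within $R_0$ of the part of $[o,go]$ at
distance between $t_1-N-R_0$ and $t_1+N+R_0$ from $o$. So there are at
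most $C=C(N)$ possibilities for $(a_1,u_1)$, and each determines
$a_2*\dots*a_m$. By induction, at most $C^m$ tuples give the same $g$.
Now (3) follows from (2) after enlarging $L$.
\end{proof}

\section{Partition sums and the proof of Theorem A}\label{sec:A}

In this section $\vp$ is admissible. Subtracting a constant, we assume
that $P(\vp)=0$.

\begin{lem}[Upper bound]\label{lem:upper}
For every $N$ we have $\sup_{t\ge0}W(\G_N(t))<\infty$.
\end{lem}

\begin{proof}
Let $3\ep$ be less than the injectivity radius of $S$. The initial
vectors of the segments $[o,go]$ with $T-\ep<|g|\le T$ are
$(T,\ep)$-separated in $T^1S$. Indeed, if two of these orbits stay
$\ep$-close, so do their lifts from $o$. Then $d(go,g'o)\le3\ep$, and
$g=g'$. Applying Proposition~\ref{prop:vp} and summing over annuli, we
get $W(\{|g|\le T\})\le e^{o(T)}$.

Fix $t\ge N+4R_0$. Corollary~\ref{cor:product}, with all $A_i=\G_N(t)$,
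gives
\[
\big(e^{-L}W(\G_N(t))\big)^m\le W\big(\{|g|\le m(t+L)\}\big)\le e^{o(m)} .
\]
Thus $W(\G_N(t))\le e^L$. Smaller values of $t$ involve only finitely
many elements of $\G$.
\end{proof}

\begin{lem}[Lower bound]\label{lem:lower}
Let $\mu$ be an ergodic equilibrium state with $\mu(\Reg)>0$, and let
$\psi$ be H\"older. There are $N$, $c>0$, and sets $A_t\subset\G_N(t)$
for $t\ge1$, such that
\[
W(A_t)\ge c\qquad\text{and}\qquad
\max_{a\in A_t}\Big|\Psi(a)-t\int\psi\,d\mu\Big|=o(t).
\]
\end{lem}

\begin{proof}
Fix a Borel fundamental domain $\cD\ni o$ of finite diameter $\rho$. Lift
the geodesic of $v\in T^1S$ so that it starts in $\cD$, and define
$g_t(v)\in\G$ by requiring that the lift lie in $g_t(v)\cD$ at time $t$.
Then $g_{t+s}(v)=g_t(v)g_s(f_tv)$.

By the theorems of Birkhoff and Egorov, there is a Borel set
$Y\subset\supp\mu$ with $\mu(Y)>9/10$ on which the forward and backward
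time averages of $K$, $\vp$, and $\psi$ converge uniformly to their
integrals. Set
\[
Y_t=Y\cap f_{-t}Y,\qquad A_t=g_t(Y_t).
\]
Since $\int K\,d\mu<0$ by Lemma~\ref{lem:hopf}, all lifted orbit segments
with both ends in $Y$ belong to a single $\cG_{N_0}$.
Proposition~\ref{prop:bowen} with $R=\rho$ gives $N,L$, independent of
$t$, such that $A_t\subset\G_N(t)$ and
\begin{equation}\label{eq:compare}
|\Phi(g_t(v))-\Phi(v,t)|\le L,\qquad|\Psi(g_t(v))-\Psi(v,t)|\le L
\qquad(v\in Y_t).
\end{equation}
This proves the assertion about $\Psi$. By Lemma~\ref{lem:upper}, there
is $C\ge1$ with $W(A_s)\le C$ for all $s\ge1$.

Now fix $t\ge1$. Let $E_m$ be the set of $v\in Y_{mt}$ such that
$f_{it}v\in Y_t$ for at least half of the indices $i\in\{0,\dots,m-1\}$.
Each index fails with probability less than $1/5$, so Markov's inequality
gives $\mu(E_m)\ge1-\frac15-\frac25>\frac13$. We estimate the weight of
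$Z_m=g_{mt}(E_m)$ in two ways.

First, by Corollary~\ref{cor:cover}, for every $\ep>0$ the set $E_m$ is
covered by $C_\ep\cdot\#Z_m$ balls of $d_{mt}$-radius $\ep$. Hence
$\#Z_m\ge e^{mth_\mu-o(m)}$ by Proposition~\ref{prop:katok}. By
\eqref{eq:compare} and the choice of $Y$, we have
$\Phi(g)\ge mt\int\vp\,d\mu-o(m)$ uniformly for $g\in Z_m$. Since
$h_\mu+\int\vp\,d\mu=0$,
\begin{equation}\label{eq:Zlower}
W(Z_m)\ge e^{-o(m)} .
\end{equation}

Second, for $v\in E_m$ list the indices $0=i_0<i_1<\dots<i_p=m$ at which
$f_{it}v\in Y$. The cocycle identity and \eqref{eq:compare} give
\[
g_{mt}(v)=a_1\cdots a_p,\qquad a_j\in A_{(i_j-i_{j-1})t},\qquad
\Phi(g_{mt}(v))\le(m+1)L+\sum_j\Phi(a_j).
\]
There are at most $2^m$ possible lists. In each of them at least $m/2$ of
the gaps $i_j-i_{j-1}$ equal $1$, so
$\prod_jW(A_{(i_j-i_{j-1})t})\le C^m(W(A_t)/C)^{m/2}$. Therefore
\begin{equation}\label{eq:Zupper}
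W(Z_m)\le2^me^{(m+1)L}\big(C\,W(A_t)\big)^{m/2}.
\end{equation}
Compare \eqref{eq:Zlower} with \eqref{eq:Zupper}, take $m$-th roots, and
let $m\to\infty$. We obtain $W(A_t)\ge(4e^{2L}C)^{-1}$, a bound that does
not depend on $t$.
\end{proof}

\begin{thm}\label{thm:one}
An admissible potential has at most one ergodic equilibrium state $\mu$
with $\mu(\Reg)>0$.
\end{thm}

\begin{proof}
Suppose that $\mu\neq\nu$ are two such states. Choose a smooth $\psi$
with $\int\psi\,d\mu=1$ and $\int\psi\,d\nu=0$. Lemma~\ref{lem:lower}
gives sets $A_t$ for $\mu$ and $B_t$ for $\nu$, with common constants $N$
and $c$. Let $L$ satisfy Corollary~\ref{cor:product} for both $\vp$ and
$\psi$. Fix an integer $M\ge2$, and for large $t$ put
\[
Q_i=A_{it}*B_{(M-i)t}\qquad(0<i<M).
\]
Then $Q_i\subset\G_{2L}(Mt)$ and $W(Q_i)\ge e^{-2L}c^2$. Also
$\Psi(g)=it+o(t)$ uniformly for $g\in Q_i$, so the sets $Q_i$ are
pairwise disjoint when $t$ is large. Hence
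\[
(M-1)e^{-2L}c^2\le\sup_sW(\G_{2L}(s)).
\]
Since $M$ is arbitrary, this contradicts Lemma~\ref{lem:upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Replacing $q\vp^u$ by $-qk$, we may assume that $\vp$ is admissible. An
equilibrium state exists by Corollary~\ref{cor:cover} and
Proposition~\ref{prop:usc}. The set $\Sing$ is invariant, so the pressure
gap forces every ergodic equilibrium state to give full measure to
$\Reg$. By Theorem~\ref{thm:one} there is only one such state, and by the
ergodic decomposition there is no other equilibrium state.
\end{proof}

\section{Properties of the equilibrium state and the proof of Theorem B}
\label{sec:B}

Theorem~\ref{thm:B} consists of the three propositions below. We keep the
normalization of Section~\ref{sec:A}, and we use $\rho$, $Y$, $g_t$, and
$A_t$ from the proof of Lemma~\ref{lem:lower} with $\mu=\mu_\vp$. Put
$R_1=39(R_0+\rho)$. By Lemma~\ref{lem:sector}(2), if the corresponding
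endpoints of two segments are within $R_0+\rho$, then their geodesics
stay $R_1$-close for a time equal to either length.

We need two more classical facts. By the flat strip theorem \cite{OS,Es},
distinct geodesics of $X$ at bounded distance bound a flat strip, so
neither is regular. Also, the flow is topologically transitive \cite{Hu}.
Hence the open invariant set $\Reg$, which is nonempty by Gauss--Bonnet,
is dense.

\subsection{Full support}

\begin{prop}\label{prop:support}
The measure $\mu_\vp$ has full support.
\end{prop}

\begin{proof}
Otherwise there is $v\in\Reg\setminus\supp\mu$. Let $\gamma$ be a lift of
its geodesic. For large $T$, no lifted geodesic of $\supp\mu$ stays
$2R_1$-close to $\gamma$ on $[-T,T]$, since a limit of such geodesics
would contradict the flat strip theorem. Fix such a $T$, large enough
that $b=g_{2T}(f_{-T}v)$ has $|b|\ge4R_0$, and put
\[
Q_i=A_{it}*\{b\}*A_{(M-i)t}\qquad(0<i<M).
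\]
For large $t$, Corollary~\ref{cor:product} gives
$Q_i\subset\G_{N'}(Mt+|b|)$ and $W(Q_i)\ge c'>0$, with $N',c'$
independent of $M$ and $t$.

Suppose $g\in Q_i\cap Q_j$ with $i<j$. The geodesic from $o$ to $go$ is
$R_1$-close to a translate of $\gamma|_{[-T,T]}$ on a time interval
starting at $it+O(1)$. It is also $R_1$-close to a lifted geodesic of
$\supp\mu$ on $[0,jt]$. For large $t$ the second interval contains the
first, contrary to the choice of $T$. So the $Q_i$ are disjoint, which
contradicts Lemma~\ref{lem:upper} for large $M$.
\end{proof}

\subsection{Positive entropy and the Bernoulli property}

\begin{prop}
The measure $\mu_\vp$ has positive entropy and is Bernoulli.
\end{prop}

\begin{proof}
For the geodesic flow of a closed surface, an ergodic equilibrium state
of a H\"older potential or of a multiple of the geometric potential is
Bernoulli if its entropy is positive \cite[Theorems 1.2 and 1.4]{LLS}. So
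suppose that $h_\mu=0$. Then $\int\vp\,d\mu=0$.

Atkinson's theorem \cite{At} says that, for an integrable function of
mean zero over an ergodic automorphism, almost every point of a given set
returns to that set infinitely often with Birkhoff sum in $[-1,1]$. Apply
it to $\Phi(\cdot,\tau)$ over an ergodic $f_\tau$. We get $v\in Y$ and
times $t_n\uparrow\infty$ with $v_n:=f_{t_n}v\in Y$ and
$|\Phi(v,t_n)|\le1$. By Proposition~\ref{prop:support} we may assume that
the forward orbit of $v$ is dense. We may also assume that $t_1$ and all
$t_{n+1}-t_n$ exceed $4R_0+2\rho$.

By \eqref{eq:compare} and Corollary~\ref{cor:product}, the elements
\[
w_{i,n}=g_{t_n-t_i}(v_i)*g_{t_i}(v)\qquad(i<n)
\]
lie in $\G_{N'}(t_n)$ for a fixed $N'$, and their weights are bounded
away from zero. By Lemma~\ref{lem:upper}, the number of distinct ones is
bounded independently of $n$. So there are $i<j$ with $w_{i,n}=w_{j,n}$
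for infinitely many $n$. The lifted rays of $v_i$ and $v_j$ then stay
$2R_1$-close forever. It follows that $g=g_{t_j-t_i}(v_i)\ne1$ fixes the
endpoint of the first ray, which therefore stays at bounded distance from
$\langle g\rangle o$.

By density, every geodesic of $X$ is a limit of translates of this ray.
Only finitely many translates of $\langle g\rangle o$ meet a given ball,
so every geodesic stays at bounded distance from one of them. This leaves
only countably many points on the circle at infinity, a contradiction.
\end{proof}

\subsection{Equidistribution of regular closed geodesics}

Let $\Per(t-\Delta,t]$ be the set of oriented regular closed geodesics,
not necessarily primitive, with length in $(t-\Delta,t]$. For such a
geodesic $\gamma$, let $\Phi(\gamma)$ be the integral of $\vp$ over it
and $\delta_\gamma$ its normalized length measure.

\begin{prop}
There is $\Delta>0$ such that, whether or not $\vp$ is normalized,
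\[
\mu_\vp=\lim_{t\to\infty}
\frac{\sum_{\gamma\in\Per(t-\Delta,t]}e^{\Phi(\gamma)}\delta_\gamma}
{\sum_{\gamma\in\Per(t-\Delta,t]}e^{\Phi(\gamma)}} .
\]
\end{prop}

\begin{proof}
Let $t$ be large, $a\in A_t$, and $g=a\,u(a,a)$. Apply
Lemma~\ref{lem:glue} to $2m$ copies of $a$, translate by $g^{-m}$, and
let $m\to\infty$ along a subsequence. We obtain a geodesic $\sigma$
passing in order within $R_0$ of all the points $g^no$, $n\in\Z$. By
Proposition~\ref{prop:bowen} it contains a segment of length $t+O(1)$
from a fixed $\cG_{N'}$, so it is regular. The flat strip theorem then
gives $g\sigma=\sigma$. The resulting closed geodesic $\gamma_a$ has
length $t+O(1)$, and $\Phi(\gamma_a)=\Phi(a)+O(1)$ by
Proposition~\ref{prop:bowen}.

A closed geodesic of this length has $O(t)$ lifts passing within $R_0$ of
$o$. Each lift determines $g$, and hence at most three choices of $a$.
Using Lemma~\ref{lem:lower} and undoing the normalization, we find
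$\Delta,c'>0$ such that, for large $t$,
\begin{equation}\label{eq:per}
\sum_{\gamma\in\Per(t-\Delta,t]}e^{\Phi(\gamma)}\ge\frac{c'}t\,e^{tP(\vp)} .
\end{equation}

Choose a vector $v_\gamma$ tangent to each $\gamma$. With $\ep$ as in the
proof of Lemma~\ref{lem:upper}, split $\Per(t-\Delta,t]$ into a fixed
number of classes within which lengths differ by at most $\ep$. In each
class the $v_\gamma$ are $(t,\ep)$-separated. Otherwise two of the
geodesics would have lifts translated by the same element of $\G$, and
would coincide by the flat strip theorem.

The proof of the variational principle \cite[Theorem 9.10]{Wa82} shows
the following. If $(t,\ep)$-separated sets attain the rate $P(\vp)$ in
Proposition~\ref{prop:vp} along a sequence, then every limit of the
$e^{\Phi(v,t)}$-weighted averages of their empirical measures is an
equilibrium state. Take a limit $\nu$ of the measures in the statement,
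and pass to a subsequence on which each class has a limiting share of the
total weight. By \eqref{eq:per}, a class with positive share attains the
rate $P(\vp)$, so its averages tend to $\mu_\vp$. Since
$|\Phi(\gamma)-\Phi(v_\gamma,t)|\le\Delta\|\vp\|_\infty$, we get
$\nu\le e^{2\Delta\|\vp\|_\infty}\mu_\vp$. Ergodicity gives
$\nu=\mu_\vp$.
\end{proof}

\section{The proof of Theorem C}\label{sec:C}

We include the usual argument \cite{BCFT,CKP} for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The top Lyapunov exponent is the time average of $k$. Ruelle's inequality
therefore gives $h_\nu\le\int k\,d\nu$ for every measure $\nu$. For the
Liouville measure $\mu_L$, Pesin's formula gives equality, and
$\int k\,d\mu_L>0$ because $\int k^2\,d\mu_L=-\int K\,d\mu_L>0$ by
Gauss--Bonnet. Hence
\[
P(q\vp^u)\ge(1-q)\int k\,d\mu_L>0\quad(q<1),\qquad
P(q\vp^u)\le0\quad(q\ge1).
\]
Along a singular geodesic the circles of radius $r$ have curvature $1/r$,
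so $k=0$ on $\Sing$. Thus $P(\Sing,q\vp^u)=0$ for all $q$ when
$\Sing\ne\emptyset$. This proves the pressure gap for $q<1$ and the
assertion for $q\ge1$.

Since the entropy map is upper semi-continuous, $q\mapsto P(q\vp^u)$ is
differentiable wherever the equilibrium state is unique \cite{Wa92}.
Being convex, it is $C^1$ on $(-\infty,1)$.
\end{proof}

\end{document}
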